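\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PV}{\mathbf{PV}}
\newcommand{\ji}{\mathsf{ji}}
\newcommand{\sji}{\mathsf{sji}}
\DeclareMathOperator{\Excl}{\mathsf{Excl}}
\DeclareMathOperator{\Syn}{Syn}
\newcommand{\sep}{\text{\textup{\$}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
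\numberwithin{equation}{section}

\begin{document}

\title[Undecidability of join irreducibility]{On the undecidability of join irreducibility for finite semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Lee, Rhodes and Steinberg, we prove that no algorithm decides whether a finite semigroup, or even a finite aperiodic monoid, generates a join irreducible pseudovariety.
\end{abstract}

\maketitle

\section{Introduction}

Our general reference for finite semigroups is \cite{qtheor}; the standard facts that we use are collected in Section~\ref{sec:prelim}.

Let $\PV$ be the lattice of pseudovarieties of finite semigroups, and let $(S)$ be the pseudovariety generated by $S$. A nontrivial finite semigroup $S$ is \emph{join irreducible} ($\ji$) if, whenever it divides a direct product of two finite semigroups, it divides a direct power of one of them. Such semigroups play the part of primes in $\PV$. They are exactly the ones whose exclusion class $\Excl(S)=\{T\mid S\notin(T)\}$ is a pseudovariety, and $\Excl(S)$ is then meet irreducible, with unique cover $\Excl(S)\vee(S)$; see \cite[Section~7.1]{qtheor}.

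The weaker property that $(S)$ has a unique maximal subpseudovariety can be tested inside $(S)$, and is decidable. Join irreducibility, on the other hand, compares $S$ with all finite semigroups. Lee, Rhodes and Steinberg \cite[Question~1.2]{LRS} asked: \textit{is it decidable whether a finite semigroup is $\ji$?}

The results obtained so far have been positive ones, for special classes. In \cite{LRS} it is shown that the property is decidable for bands, and that the semigroups of order at most five generate exactly $30$ $\ji$ pseudovarieties. Lee \cite{Lee} gave a quadratic time algorithm for $2$-testable semigroups. The $\mathcal J$-trivial semigroups of order six were treated in \cite{LRS2}, and recently Lee and Rhodes \cite{LR} completed the classification for order six. See also \cite[Section~6]{Almeida}. Joins of pseudovarieties have been known to produce undecidable problems since the work of Albert, Baldinger and Rhodes \cite{ABR}, but there the two pseudovarieties are prescribed, whereas here they are arbitrary.

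We show that the answer to the question is no. Join irreducibility is $\Pi^0_1$-complete, already for finite aperiodic monoids given by their multiplication tables; see Theorem~\ref{thm:main}. The same holds in the lattice of monoid pseudovarieties and in the lattice of aperiodic pseudovarieties. It also follows that one cannot decide whether $(S)$ is a join of $\ji$ pseudovarieties, which rules out an effective answer to \cite[Question~1.1]{LRS}; see Corollary~\ref{cor:main}.

The method has points in common with the study of strictly meet irreducible pseudovarieties by Egri-Nagy, Jackson, Rhodes and Steinberg \cite[Sections~4 and~5]{EJRS}. To force a prescribed nilpotent semigroup into a pseudovariety, they take a direct product with one coordinate for each relevant substitution and pass to a Rees quotient. Their equations are chosen so that a substitution either permutes the letters or visibly degenerates the words. They also analyse an arbitrary equation failing in a semigroup by substituting into it until it takes a standard form. Similar steps appear in Lemmas~\ref{lem:anchor} and~\ref{lem:rigid}, although we use none of the results of \cite{EJRS}.

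Rather than a nilpotent semigroup, we work with a monoid that inspects a whole sequence of words, one after another. An equation failing in such a monoid behaves like a rule of inference: if a substitution takes certain premises into a set of words, then it takes the conclusion there too (Section~\ref{sec:live}). Join irreducibility then asks that any two such rules have a common conclusion. A premise with a repeated letter can detect an error in a purported computation of a two-counter machine, and we arrange that exactly the erroneous computations lead to the common conclusions (Section~\ref{sec:machines}). In Section~\ref{sec:main} we add a device that disposes of ill-formed equations and of degenerate substitutions, and complete the proof. Two remaining problems are stated at the end.

\section{Preliminaries}\label{sec:prelim}

Homomorphisms act on the right. Alphabets are finite, words are printed in boldface, and the empty word is $1$. A \emph{substitution} of an alphabet $A$ is an endomorphism of the free monoid $A^*$; it may erase letters.

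\subsection{Irreducibility}
An element $\ell$ of a complete lattice is $\ji$ if $\ell\leq\bigvee X$ forces $\ell\leq x$ for some $x\in X$, and is $\sji$ if $\ell=\bigvee X$ forces $\ell\in X$. A semigroup lies in a join of pseudovarieties precisely when it divides a finite product of their members. So for a nontrivial finite semigroup $S$, the pseudovariety $(S)$ is $\ji$ if and only if
\begin{equation}\label{eq:ji}
S\in(T_1\times T_2)\quad\Longrightarrow\quad S\in(T_1)\ \text{ or }\ S\in(T_2)
\end{equation}
for all finite semigroups $T_1,T_2$. By Birkhoff's theorem, $S\in(T)$ if and only if $S$ divides $T^n$ for $n=|T|^{|S|}$. Thus each instance of \eqref{eq:ji} can be checked, and the finite semigroups that are not $\ji$ form a recursively enumerable set.

\begin{fact}\label{fact:monoids}
A nontrivial finite monoid $S$ is $\ji$ if and only if \eqref{eq:ji} holds for all finite monoids $T_1,T_2$. This happens if and only if $S$ generates a $\ji$ element of the lattice of monoid pseudovarieties.
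\end{fact}
\begin{proof}
For a finite semigroup $T$, let $T^\circ\in(T)$ be the direct product of the monoids $eTe$, where $e$ runs over the idempotents of $T$. Suppose that a subsemigroup $R$ of $T^n$ maps onto $S$. Some idempotent $e=(e_1,\dots,e_n)$ of $R$ maps to the identity. Then $eRe$ maps onto $S$ and lies in $\prod_j e_jTe_j$. Hence $S\in(T)$ if and only if $S\in(T^\circ)$. The first statement follows, because $(T_1\times T_2)^\circ$ and $T_1^\circ\times T_2^\circ$ generate the same pseudovariety.

For the second, note that if one monoid divides another as a semigroup, then it does so as a monoid: adjoin the identity to the subsemigroup, if it is missing.
\end{proof}

\subsection{Equations}
For a finite monoid $T$ and $\bu,\bv\in A^*$, write $\bu\approx_T\bv$ if $T$ satisfies the equation $\bu=\bv$. This is a congruence on $A^*$ preserved by all substitutions. The monoid $A^*/{\approx_T}$ embeds in a direct power of $T$ with one coordinate for each map $A\to T$, so it is finite and lies in $(T)$.

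The syntactic congruence of a language $L\subseteq A^*$ is denoted by $\sim_L$. Thus $\bw\sim_L\bw'$ means that $\bu\bw\bv\in L\Leftrightarrow\bu\bw'\bv\in L$ for all $\bu,\bv\in A^*$. The syntactic monoid is $\Syn L=A^*/{\sim_L}$.

\begin{fact}\label{fact:equations}
Let $L\subseteq A^*$ be regular and let $T$ be a finite monoid.
\begin{enumerate}
\item $\Syn L\in(T)$ if and only if $L$ is a union of $\approx_T$-classes.
\item For $\bu,\bv\in A^*$, the monoid $\Syn L$ satisfies $\bu=\bv$ if and only if $\bu\sigma\sim_L\bv\sigma$ for every substitution $\sigma$ of $A$.
\end{enumerate}
\end{fact}
\begin{proof}
If $L$ is a union of $\approx_T$-classes, then $\Syn L$ is a quotient of $A^*/{\approx_T}$. Conversely, if $\Syn L\in(T)$, then it divides a power of $T$ as a monoid, so it satisfies the equations of $T$. This gives (1). For (2), every homomorphism $A^*\to\Syn L$ lifts to a substitution.
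\end{proof}

\subsection{Aperiodicity}
Call a word $\bw$ \emph{$n$-stable} for $L$ if $\bw^n\sim_L\bw^{n+1}$. Such a word is also $(n+1)$-stable, and a word that is $n$-stable for several languages is $n$-stable for their Boolean combinations. Enlarging the alphabet does not affect stability, and a word involving a letter that occurs nowhere in $L$ is $1$-stable.

A language is \emph{star-free} if it is built from finite languages by Boolean operations and concatenation; an example is $B^*$ for $B\subseteq A$. If $L$ is star-free, then $\Syn L$ is aperiodic \cite{Sch}. In other words, there is an $n$ such that all words are $n$-stable for $L$. Such an $n$ can be read off from $\Syn L$.

\begin{fact}\label{fact:stable}
Let $n\geq2$, and let $c$ be a letter occurring in no word of $L\cup L'$. A word $\bw$ that is $n$-stable for $L$ and $L'$ is $n$-stable for $LcL'$, for $(Lc)^*$ and for $(Lc)^*L$.
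\end{fact}
\begin{proof}
Assume $\bw\neq1$, and cut $\bu\bw^n\bv$ and $\bu\bw^{n+1}\bv$ into pieces at the occurrences of $c$. If $c$ occurs in $\bw$, then neither word is in $LcL'$, and the two words have the same last piece and the same set of other pieces. If $c$ does not occur in $\bw$, then they differ in just one piece, which is $\bu'\bw^n\bv'$ in the first word and $\bu'\bw^{n+1}\bv'$ in the second. In both cases each of the three languages contains both words or neither.
\end{proof}

\section{Exclusion classes and live words}\label{sec:live}

Let $B$ be an alphabet and let $A=B\cup\{\sep\}$, where $\sep$ is a new letter. Cutting a word of $A^*$ at the occurrences of $\sep$ leaves a sequence of words of $B^*$, possibly empty ones, which we call its \emph{pieces}. For $H\subseteq B^*$ let
\[
\langle H\rangle=(H\sep)^*H
\]
be the set of words all of whose pieces are in $H$. Throughout this section $H$ is a fixed nonempty regular language, $S=\Syn\langle H\rangle$, and $U$ is the submonoid $(H\sep)^*$ of $A^*$.

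\begin{definition}
Let $T$ be a finite monoid. A word $\bh\in B^*$ is \emph{$T$-live} if there are words $\bu\approx_T\bv$ such that $\bu\in U$ and $\sep\bh\sep$ is a factor of $\bv$.
\end{definition}

\begin{proposition}\label{prop:live}
Let $T,T_1,T_2$ be finite monoids.
\begin{enumerate}
\item All words of $H$ are $T$-live, and whether a word of $B^*$ is $T$-live depends only on its $\approx_T$-class.
\item $S\notin(T)$ if and only if some word of $B^*\setminus H$ is $T$-live.
\item A word that is both $T_1$-live and $T_2$-live is $(T_1\times T_2)$-live.
\item Let $\varphi$ be a substitution of $B$ and let $\bw\in B^*$. If $\bw(\bh\varphi)$ is $T$-live for every $\bh\in H$, then $\bw(\bh\varphi)$ is $T$-live for every $T$-live word $\bh$.
\end{enumerate}
\end{proposition}

The proof depends on bringing the equation $\bu=\bv$ to a standard form. Put $F=A^*/{\approx_T}$. A \emph{$T$-anchor} is a nonempty word $\be\in U$ whose image $e\in F$ is an idempotent in the minimal ideal of the image of $U$. Anchors exist, because the nonempty words of $U$ form an ideal of $U$. Given an anchor, let $\Gamma$ be the group of units of $eFe$. We use two standard facts about finite monoids. First, $\be\bu\be$ represents an element of $\Gamma$ for each $\bu\in U$, by the choice of $e$. Second, an element $f\in eFe$ lies in $\Gamma$ as soon as $FfF$ meets $\Gamma$.

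\begin{lemma}\label{lem:anchor}
Let $\be$ be a $T$-anchor. The following are equivalent for $\bh\in B^*$\textup:
\begin{itemize}
\item[(a)] $\bh$ is $T$-live\textup;
\item[(b)] $\be\bh\sep\be$ represents an element of $\Gamma$\textup;
\item[(c)] $(\be\bh\sep\be)^n\approx_T\be$ for some $n\geq1$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $\bu\approx_T\bv$ witnesses (a). Let $\psi$ fix the letters of $B$ and send $\sep$ to $\sep\be$. Then $\bu\psi\in U$, so $\be(\bu\psi)\be$ represents an element of $\Gamma$. The word $\be(\bv\psi)\be$ represents the same element and has $\be\bh\sep\be$ as a factor. This gives (b). As $\Gamma$ is a finite group, (b) implies (c). Finally, $\be$ ends in $\sep$, so the equation in (c) witnesses (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:live}]
Part (1) is immediate from Lemma~\ref{lem:anchor}(b). For the other parts, fix a word $\bh_0\in H$.

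We prove (2) using Fact~\ref{fact:equations}(1). If $S\notin(T)$, there are words $\bu\approx_T\bv$ with $\bu\in\langle H\rangle$ and $\bv\notin\langle H\rangle$. Then $\bh_0\sep\bu\sep\approx_T\bh_0\sep\bv\sep$ shows that every piece of $\bv$ is $T$-live, and one of these pieces is outside $H$. Conversely, suppose that $\bu\approx_T\bv$ shows some $\bh\notin H$ to be $T$-live. Then $\bu\bh_0\in\langle H\rangle$ and $\bv\bh_0\notin\langle H\rangle$, so $S\notin(T)$.

For (3), note that $\approx_{T_1\times T_2}$ is the intersection of $\approx_{T_1}$ and $\approx_{T_2}$. A surjective homomorphism of finite monoids maps the minimal ideal onto the minimal ideal, so a $(T_1\times T_2)$-anchor is both a $T_1$-anchor and a $T_2$-anchor. Now apply Lemma~\ref{lem:anchor}(c), taking a common multiple of the two exponents.

For (4), take a $T$-anchor $\be$ and extend $\varphi$ to $A^*$ by $\sep\varphi=\sep\be\bw$. Let $\bu\approx_T\bv$ show that $\bh$ is $T$-live, where $\bu=\bh_1\sep\cdots\bh_n\sep$ with all $\bh_j\in H$. Since $\be\approx_T\be^2$, we have
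\[
\be\bw(\bv\varphi)(\bh_0\varphi)\sep\be\ \approx_T\ \be\bw(\bu\varphi)(\bh_0\varphi)\sep\be\ \approx_T\ \bg_1\cdots\bg_n\bg_0,
\]
where $\bg_j=\be\bw(\bh_j\varphi)\sep\be$. By hypothesis and Lemma~\ref{lem:anchor}, each $\bg_j$ represents an element of $\Gamma$. Hence so does the word on the left. That word has the factor $\be\bw(\bh\varphi)\sep\be$, which therefore also represents an element of $\Gamma$. So $\bw(\bh\varphi)$ is $T$-live.
\end{proof}

\begin{remark}
Let $I=\{f\in F\mid e\notin FfF\}$. By Lemma~\ref{lem:anchor}, $\bh$ is $T$-live exactly when $\be\bh\sep\be$ survives in the Rees quotient $F/I$. This quotient of a submonoid of a power of $T$ is our counterpart of the nilpotent Rees quotients in \cite[Section~4]{EJRS}. The new feature is the hypothesis in Proposition~\ref{prop:live}(4): which substitutions may be applied depends on which words are already known to be live.
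\end{remark}

\section{Two-counter machines and closed sets of words}\label{sec:machines}

\subsection{Computations}
A two-counter machine has finitely many states, among them an initial and a final state, and a finite set $\Theta$ of instructions. An instruction $\theta$ has a source state and a target state. For each counter $j\in\{1,2\}$ it has a test, either ``zero'' or ``nonzero'', and an increment $\delta_j(\theta)\in\{-1,0,1\}$, which is not $-1$ if the test is ``zero''.

Put $\Sigma=\Theta\cup\{s,t\}$. Let $P$ be the set of words
\[
\theta_0s^{\lambda_0}t^{\mu_0}\,\theta_1s^{\lambda_1}t^{\mu_1}\cdots\theta_fs^{\lambda_f}t^{\mu_f}\qquad(f,\lambda_i,\mu_i\geq0,\ \theta_i\in\Theta)
\]
with the following properties: $\lambda_0=\mu_0=0$; the source of $\theta_0$ is initial and the target of $\theta_f$ is final; the target of $\theta_i$ is the source of $\theta_{i+1}$ for $i<f$; and each pair $(\lambda_i,\mu_i)$ passes the tests of $\theta_i$. The language $P$ is a Boolean combination of products of letters and the sets $\Sigma^*,s^*,t^*$, so it is star-free. A word of $P$ is a \emph{halting computation} if in addition
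\begin{equation}\label{eq:step}
\lambda_{i+1}=\lambda_i+\delta_1(\theta_i)\quad\text{and}\quad\mu_{i+1}=\mu_i+\delta_2(\theta_i)\qquad\text{for all }i<f.
\end{equation}
By Minsky's theorem \cite[Chapter~14]{Minsky}, the set of machines that have a halting computation is $\Sigma^0_1$-complete.

A failure of \eqref{eq:step} can be recognised by a pattern with a repeated letter. This idea goes back to Jiang, Salomaa, Salomaa and Yu \cite{JSSY}; see \cite{NW} for patterns with regular constraints. Let $Q=\{1\}\cup\Theta\Sigma^*$. Call a tuple $(\bv_1,\bv_2,\bv_3,\bv_4)$ a \emph{fault} if there are $\theta\in\Theta$ and $i,j\geq0$ with $ij=0$ such that one of the following two lines holds:
\begin{align*}
&\bv_1\in\Sigma^*\theta,&&\bv_2\in s^it^*\Theta,&&\bv_3\in s^jt^*Q,&&\bv_4\in s^*,&&j-i\neq\delta_1(\theta);\\
&\bv_1\in\Sigma^*\theta s^*,&&\bv_2\in t^i\Theta s^*,&&\bv_3\in t^jQ,&&\bv_4\in t^*,&&j-i\neq\delta_2(\theta).
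\end{align*}

\begin{fact}\label{fact:fault}
A word of $P$ fails to be a halting computation if and only if it equals $\bv_1\bv_4\bv_2\bv_4\bv_3$ for some fault $(\bv_1,\bv_2,\bv_3,\bv_4)$. The set of faults is a finite union of Cartesian products of star-free languages.
\end{fact}
\begin{proof}
Such a factorisation exhibits consecutive values $|\bv_4|+i$ and $|\bv_4|+j$ of one counter that violate \eqref{eq:step}. Conversely, given two consecutive values violating \eqref{eq:step}, take $|\bv_4|$ to be the smaller one. For the second statement, fix $\theta$, one of the two lines, and one of $i,j$ to be $0$. The other exponent then ranges over a cofinite set, and cofinite subsets of $s^*$ and of $t^*$ are star-free.
\end{proof}

\subsection{Closed sets}
List $\Sigma$ as $c_1,\dots,c_\ell$, and let $\Lambda=\Sigma\cup\{x_1,x_2,x_3,x_4,z,\#\}$, with six new letters. Define
\begin{align*}
\bp&=x_1x_4x_2x_4x_3,\\
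\br&=x_1\#x_2\#x_3\#x_4\#c_1\#\cdots\#c_\ell,\\
R_1&=\{\bv_1\#\bv_2\#\bv_3\#\bv_4\mid(\bv_1,\bv_2,\bv_3,\bv_4)\text{ is a fault}\}\,(\#z^+)^\ell,\\
R_2&=z^*\#z^*\#z^*\#z^*(\#z^+)^\ell,
\end{align*}
and put
\[
G=\{\bp,\br\}\cup R_1\cup R_2,\qquad K=G\cup P\cup z^+.
\]
Then $G\subseteq K\subseteq\Lambda^+$ are star-free languages, computable from the machine, and $K\setminus G=P\cup z^+$. Every letter of $\Lambda$ occurs in some word of $K$. The words of $G$ will serve as premises: $\bp$ looks for a fault, while $\br$ records the substitution being used.

\begin{definition}
A substitution $\varphi$ of $\Lambda$ is \emph{admissible} if $\#\varphi=\#$ and $K\varphi\subseteq K$. A set $Z$ with $G\subseteq Z\subseteq K$ is \emph{closed} if $Z\varphi\subseteq Z$ for every admissible $\varphi$ such that $G\varphi\subseteq Z$.
\end{definition}

\begin{lemma}\label{lem:nohalt}
If there is no halting computation, then any two closed sets different from $G$ have a common word outside $G$.
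\end{lemma}
\begin{proof}
Let $Z\neq G$ be closed. We first show that $Z$ meets $z^+$. If not, it contains some $\bk\in P$, and $\bk=\bv_1\bv_4\bv_2\bv_4\bv_3$ for a fault by Fact~\ref{fact:fault}. Let $\varphi$ send $x_j$ to $\bv_j$, send every letter of $\Sigma$ to $z$, and fix $z$ and $\#$. Then
\[
\bp\varphi=\bk,\qquad\br\varphi\in R_1,\qquad(R_1\cup R_2)\varphi\subseteq R_2,\qquad(P\cup z^+)\varphi\subseteq z^+.
\]
So $\varphi$ is admissible and $G\varphi\subseteq Z$. Hence $\bk\varphi\in Z\cap z^+$, a contradiction.

For $m\geq1$, the substitution that sends $z$ to $z^m$ and fixes the other letters is admissible and maps $G$ into $G$. So a closed set containing $z^n$ contains $z^{mn}$. Thus if two closed sets contain $z^m$ and $z^n$ respectively, both contain $z^{mn}$.
\end{proof}

\begin{lemma}\label{lem:halt}
Let $\bk_1$ be a halting computation, and put
\[
\bk_2=z^{|\bk_1|+1},\qquad Z_1=G\cup\{\bk_1\},\qquad Z_2=K\setminus\{\bk_1\}.
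\]
For $i\in\{1,2\}$, if $\varphi$ is admissible and $G\varphi\subseteq Z_i$, then $\bk_i\varphi\in Z_i$.
\end{lemma}
\begin{proof}
The word $\bk_2\varphi$ lies in $K$ and its length is a multiple of $|\bk_1|+1$. So it is not $\bk_1$, which settles the case $i=2$.

Now let $G\varphi\subseteq Z_1$. The words of $Z_1$ involving $\#$ are those of $\{\br\}\cup R_1\cup R_2$, and each has exactly $\ell+3$ occurrences of $\#$. Therefore $\br\varphi$ is one of them, and cutting it at the letters $\#$ gives $x_1\varphi,\dots,x_4\varphi,c_1\varphi,\dots,c_\ell\varphi$ in this order. If $\br\varphi\in R_2$, then $\bp\varphi\in z^*$, which is disjoint from $Z_1$. If $\br\varphi\in R_1$, then $\bp\varphi\in\Sigma^*\cap Z_1=\{\bk_1\}$, contradicting Fact~\ref{fact:fault}. So $\br\varphi=\br$. Then $\varphi$ fixes each letter of $\Sigma$, and $\bk_1\varphi=\bk_1$.
\end{proof}

\section{Undecidability of $\ji$}\label{sec:main}

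\begin{theorem}\label{thm:main}
From a two-counter machine one can compute the multiplication table of a finite aperiodic monoid $S$ with the following properties.
\begin{enumerate}
\item If the machine has no halting computation, then $S$ is $\ji$.
\item If it has a halting computation, then there are finite aperiodic monoids $T_1,T_2$ such that $S\in(T_1\times T_2)$, but $S\notin(T_1)$ and $S\notin(T_2)$.
\end{enumerate}
Consequently, join irreducibility is $\Pi^0_1$-complete, and in particular undecidable, both for finite semigroups and for finite aperiodic monoids.
\end{theorem}

We construct $S$ in Section~\ref{sec:construction}, and prove (1) and (2) in Sections~\ref{sec:nohalt} and~\ref{sec:halt}.

\subsection{The monoid $S$}\label{sec:construction}
Keep $\Lambda$, $G$ and $K$ from Section~\ref{sec:machines}. Take new letters $a,b,d,o,q$ and let $B_0=\Lambda\cup\{a,b,d,o,q\}$. Let $D$ consist of a new letter $\hat c$ for each $c\in B_0$, together with one more new letter $\diamond$. Put
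\[
B=B_0\cup D,\qquad A=B\cup\{\sep\},\qquad C=\{a,b,\#\}.
\]
A \emph{block} is a word of
\[
E=D^*\cup\{a,o\}^*\cup\{b,o\}^*\cup\{\#,o\}^*,
\]
a \emph{list} is a word of $Y=(Ed)^*$, and a \emph{tail} is a word of $abKa\cup baKb$. The \emph{well-formed} words are those of
\[
N=Yq\,(abKa\cup baKb).
\]
The letters $d$ and $q$ determine the decomposition of such a word into blocks and a tail.

Let $\kappa$ be the substitution of $A$ given by $c\kappa=\hat c$ for $c\in B_0$, by $c\kappa=\diamond$ for $c\in D$, and by $\sep\kappa=d$. It maps $B^*$ onto $D^*$. Replacing letters of $D$ by other letters of $D$ does not affect membership in $N$, so
\begin{equation}\label{eq:kappa}
\bh\in N\iff\bh\kappa\in N\kappa\qquad(\bh\in B^*).
\end{equation}

Compute $\nu\geq3$ such that all words are $\nu$-stable for $G$ and for $K$, and set
\[
n_a=\nu,\qquad n_b=\nu+1,\qquad n_\#=\nu+2.
\]
For $c\in C$, let $M_c$ consist of the words in $\{c,o\}^*$ with exactly $n_c$ occurrences of $c$ and at least one occurrence of $o$. A block is \emph{marked} if it lies in
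\[
M=N\kappa\cup M_a\cup M_b\cup M_\#.
\]
A list is \emph{marked} if all its blocks are, that is, if it lies in $(Md)^*$. Thus the empty list is marked, whereas the list $d$, which consists of one empty block, is not. For $G\subseteq Z\subseteq K$ define
\[
H(Z)=N\setminus\bigl((Md)^*q\,ab(K\setminus Z)a\bigr).
\]
So the only condition on a well-formed word is this: if it is $\by q\,ab\bk a$ with $\by$ marked, then $\bk$ must lie in $Z$. Finally, put
\[
H=H(G),\qquad S=\Syn\langle H\rangle.
\]
Each step is an effective operation on regular languages, so $S$ is finite and computable from the machine. It is nontrivial because $\varnothing\neq\langle H\rangle\neq A^*$. From now on, live words and anchors always refer to this $H$.

The blocks in $N\kappa$ will deal with ill-formed words in the proof of (1). The blocks in $M_c$ will make the letters of $C$ behave as constants in the proof of (2). Simulating constants inside equations is an old device, going back to Murski\u\i\ \cite{Murskii}. Here it rests on the following lemma.

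\begin{lemma}\label{lem:powers}
Let $G\subseteq Z\subseteq K$ and $n\geq\nu$, and let $\bw\in A^*$ be $n$-stable for $Z$. Then $\bw$ is $n$-stable for $\langle H(Z)\rangle$, unless $\bw\in o^*co^*$ for some $c\in C$ with $n_c\geq n$.
\end{lemma}
\begin{proof}
First, a word that is $n$-stable for $Z'\subseteq\Lambda^+$ is $n$-stable for $abZ'a$ and $baZ'b$. This is clear for a word over $\Lambda$. The $n$th power of any other word contains three $a$'s, three $b$'s, or a letter outside $\Lambda\cup\{a,b\}$, and so is not a factor of any word of these languages. In particular, $\bw$ is $n$-stable for $ab(K\setminus Z)a$, and all words are $n$-stable for the set of tails.

Membership in $E$ depends only on which letters occur, so all words are $1$-stable for $E$. By Fact~\ref{fact:stable}, all words are $n$-stable for $Y$, and hence for $N$. By \eqref{eq:kappa} and $B^*\kappa=D^*$, all words are $n$-stable for $N\kappa$.

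If $\bw$ is not $n$-stable for $M_c$, then $\bw\in\{c,o\}^*$, and the number $j$ of occurrences of $c$ in $\bw$ satisfies $j\geq1$ and $jn\leq n_c$. Since $n_c\leq\nu+2<2n$, this is the stated exception. Otherwise $\bw$ is $n$-stable for $M$. Fact~\ref{fact:stable} then shows in turn that it is $n$-stable for $(Md)^*$, for $H(Z)$ and for $\langle H(Z)\rangle$.
\end{proof}

\begin{corollary}\label{cor:aperiodic}
If $G\subseteq Z\subseteq K$ and $Z$ is star-free, then $\Syn\langle H(Z)\rangle$ is a finite aperiodic monoid. In particular, $S$ is aperiodic.
\end{corollary}
\begin{proof}
In Lemma~\ref{lem:powers}, take $n>\nu+2$ so large that all words are $n$-stable for $Z$.
\end{proof}

\subsection{Machines that do not halt}\label{sec:nohalt}
For a finite monoid $T$, let
\[
Z_T=\{\bk\in K\mid\by q\,ab\bk a\text{ is $T$-live for some marked list }\by\}.
\]
This set contains $G$, by Proposition~\ref{prop:live}(1).

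\begin{lemma}\label{lem:ZT}
Let $T$ be a finite monoid.
\begin{enumerate}
\item Let $\by,\by',\by''$ be lists and let $\bk\in K$. If $\by q\,ab\bk a$ is $T$-live, then so is $\by'\by\by''q\,ab\bk a$.
\item The set $Z_T$ is closed.
\item If $S\notin(T)$, then $Z_T\neq G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\varphi$ send $q$ to $\by''q$ and fix the other letters of $B$. Adding blocks to an unmarked list leaves it unmarked, so $\bh\mapsto\by'(\bh\varphi)$ maps $H$ into $H$. Now apply Proposition~\ref{prop:live}(4).

For (2), we first find one marked list $\by$ such that $\by q\,ab\bk a$ is $T$-live for all $\bk\in Z_T$. Choose one word of $Z_T$ from each of the finitely many $\approx_T$-classes meeting $Z_T$, choose a suitable marked list for each of these words, and let $\by$ be the product of the chosen lists. It has the required property by part (1) and Proposition~\ref{prop:live}(1).

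Let $\varphi$ be admissible with $G\varphi\subseteq Z_T$. Extend it to $B^*$ by sending $q$ to $\by q$ and fixing the other letters outside $\Lambda$. The only letter of $\Lambda$ that can occur in a list is $\#$, so $\varphi$ fixes every list. We check that $\bh\varphi$ is $T$-live for each $\bh\in H$. There are three cases.
\begin{itemize}
\item If $\bh=\by'q\,ba\bk b$, then $\bh\varphi=\by'\by q\,ba(\bk\varphi)b\in H$.
\item If $\bh=\by'q\,ab\bk a$ with $\by'$ unmarked, then $\bh\varphi=\by'\by q\,ab(\bk\varphi)a\in H$.
\item If $\bh=\by'q\,ab\bk a$ with $\by'$ marked, then $\bk\in G$. So $\bk\varphi\in Z_T$, and $\bh\varphi=\by'\by q\,ab(\bk\varphi)a$ is $T$-live by the choice of $\by$ and part (1).
\end{itemize}
By Proposition~\ref{prop:live}(4), $\varphi$ takes $T$-live words to $T$-live words. Thus for each $\bk\in Z_T$ the word $\by\by q\,ab(\bk\varphi)a$ is $T$-live, and $\bk\varphi\in Z_T$.

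For (3), Proposition~\ref{prop:live}(2) provides a $T$-live word $\bh\notin H$. If $\bh\in N$, then $\bh=\by q\,ab\bk a$ with $\by$ marked and $\bk\in K\setminus G$, so $\bk\in Z_T\setminus G$. Suppose instead that $\bh\notin N$. Let $\be$ be a $T$-anchor, and apply $\kappa$ to the equation of Lemma~\ref{lem:anchor}(c). We obtain
\[
\be\kappa\ \approx_T\ \bigl((\be\kappa)(\bh\kappa)d(\be\kappa)\bigr)^n.
\]
The left side lies in $((N\kappa)d)^*$, so it is a marked list. The right side is a list with the block $\bh\kappa\in D^*$, which is unmarked by \eqref{eq:kappa}. Hence for every $\bk\in K$, the word $(\be\kappa)q\,ab\bk a$ is $\approx_T$-equivalent to a word of $H$, and is therefore $T$-live. So $Z_T=K\neq G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
Suppose there is no halting computation, and let $T_1,T_2$ be finite monoids with $S\notin(T_1)$ and $S\notin(T_2)$. By Lemmas~\ref{lem:ZT} and~\ref{lem:nohalt}, there is a word $\bk\in(Z_{T_1}\cap Z_{T_2})\setminus G$. For $i=1,2$, take a marked list $\by_i$ such that $\by_iq\,ab\bk a$ is $T_i$-live. The word $\by_1\by_2q\,ab\bk a$ lies outside $H$, and by Lemma~\ref{lem:ZT}(1) it is both $T_1$-live and $T_2$-live. Parts (3) and (2) of Proposition~\ref{prop:live} give $S\notin(T_1\times T_2)$. By Fact~\ref{fact:monoids}, $S$ is $\ji$.
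\end{proof}

\subsection{Machines that halt}\label{sec:halt}
Now let $\bk_1$ be a halting computation, and take $\bk_2$, $Z_1$ and $Z_2$ from Lemma~\ref{lem:halt}. Put $T_i=\Syn\langle H(Z_i)\rangle$. These are finite aperiodic monoids by Corollary~\ref{cor:aperiodic}. Since $Z_1\cap Z_2=G$, we have $\langle H\rangle=\langle H(Z_1)\rangle\cap\langle H(Z_2)\rangle$, and so $S$ divides $T_1\times T_2$. What has to be shown is that $S\notin(T_i)$.

Fix $i\in\{1,2\}$, write $L=\langle H(Z_i)\rangle$, and abbreviate $\sim_L$ to $\sim$. Let $m=|\bk_1|+1\geq2$, and consider the marked list
\[
\by_0=(o^ma)^{n_a}d\,(o^mb)^{n_b}d\,(o^m\#)^{n_\#}d.
\]
Call a substitution $\sigma$ of $A$ \emph{degenerate} if $\by_0\sigma\sim\by\sigma$ for some unmarked list $\by$.

\begin{lemma}\label{lem:rigid}
If $\sigma$ is not degenerate, then $c\sigma\in o^*co^*$ for each $c\in C$.
\end{lemma}
\begin{proof}
Put $\bw_c=(o^mc)\sigma$. The word $\bw_c^{n_c}$ is not $\sim$-equivalent to the image under $\sigma$ of any unmarked block, for otherwise we could exchange one block of $\by_0$ for that block. We use this observation three times.

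First, the block $c^{n_c}$ is unmarked, so $o\sigma\neq1$. Hence $|\bw_c|>|\bk_1|$. Thus $\bw_c$ is $1$-stable for $\{\bk_1\}$, and so $n_c$-stable for $Z_i$.

Second, the block $(o^mc)^{n_c+1}$ is unmarked, so $\bw_c$ is not $n_c$-stable for $L$. By Lemma~\ref{lem:powers}, $\bw_c\in o^*c'o^*$ for some $c'\in C$ with $n_{c'}\geq n_c$. As $m\geq2$, it follows that $o\sigma\in o^+$ and $c\sigma\in o^*c'o^*$.

Third, we show that the map $c\mapsto c'$ is injective. Suppose that distinct letters $c,\bar c\in C$ have the same image $c'$. Then $\bw_c^{n_c}$ and $\bw_{\bar c}^{n_c}$ both lie in $\{c',o\}^*$, both contain $o$, and both have exactly $n_c$ occurrences of $c'$. An occurrence of either one in a word of $L$ lies inside a single block from $\{c',o\}^*$. Replacing it by the other gives again a block, which is marked exactly when the old block was. So $\bw_c^{n_c}\sim\bw_{\bar c}^{n_c}$. But the block $(o^m\bar c)^{n_c}$ is unmarked, since $n_c\neq n_{\bar c}$. This is a contradiction.

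Thus $c\mapsto c'$ is a permutation of $C$ with $n_{c'}\geq n_c$ for all $c$. The numbers $n_c$ are distinct, so it is the identity.
\end{proof}

\begin{lemma}\label{lem:admissible}
Suppose that $\sigma$ is not degenerate, and that $\bh\sigma$ is a factor of a word of $L$ for every $\bh\in H$. Then $\sigma$ fixes $a$ and $b$, and restricts to an admissible substitution of $\Lambda$.
\end{lemma}
\begin{proof}
All pieces of a word of $L$ are well formed. No block contains both $a$ and $b$, and $K\subseteq\Lambda^+$. Hence:
\begin{itemize}
\item[($*$)] in a word of $L$, a factor $ao^jb$ or $bo^ja$ occurs only with $j=0$, and only as the first two letters of the tail of a piece.
\end{itemize}
Let $\bk\in K$. The list $d$ is unmarked, so $dq\,ab\bk a$ and $dq\,ba\bk b$ lie in $H$. In particular, $(ab)\sigma$ and $(ba)\sigma$ are factors of words of $L$. Lemma~\ref{lem:rigid} and ($*$) now give $a\sigma=a$ and $b\sigma=b$.

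It follows that $ab(\bk\sigma)a$ and $ba(\bk\sigma)b$ are factors of words of $L$. By ($*$), in a word of $L$ the first letter outside $\Lambda$ after a factor $ab$ is $a$, and the first such letter after a factor $ba$ is $b$. If $\bk\sigma$ had a letter outside $\Lambda$, the first one would have to be both $a$ and $b$. So $\bk\sigma\in\Lambda^*$. Then $ab(\bk\sigma)a$ is an entire tail, and $\bk\sigma\in K$.

Every letter of $\Lambda$ occurs in a word of $K$, so $\sigma$ maps $\Lambda^*$ into itself. Finally, $\#\sigma\in o^*\#o^*\cap\Lambda^*=\{\#\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
The word $\bh_0=\by_0q\,ab\bk_ia$ lies outside $H$, because $\by_0$ is marked and $\bk_i\notin G$. By Proposition~\ref{prop:live}(2), it suffices to show that $\bh_0$ is $T_i$-live. Let $\be$ be a $T_i$-anchor and let $n$ be the order of the associated group $\Gamma$. Then
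\begin{equation}\label{eq:good}
\bigl((\be\bh\sep\be)\sigma\bigr)^n\sim\be\sigma\qquad\text{for all $\bh\in H$ and all substitutions $\sigma$ of $A$.}
\end{equation}
We claim that for each $\sigma$ there is a word $\bh\in H$, depending on $\sigma$, such that
\begin{equation}\label{eq:claim}
(\be\bh_0\sep\be)\sigma\sim(\be\bh\sep\be)\sigma.
\end{equation}
Granted this, \eqref{eq:good} and Fact~\ref{fact:equations}(2) give $(\be\bh_0\sep\be)^n\approx_{T_i}\be$, so that $\bh_0$ is $T_i$-live.

If $\sigma$ is degenerate, say $\by_0\sigma\sim\by\sigma$ with $\by$ unmarked, then $\bh=\by q\,ab\bk_ia$ lies in $H$ and satisfies \eqref{eq:claim}. If $\be\sigma$ is not a factor of any word of $L$, then all words containing it are $\sim$-equivalent, and any $\bh\in H$ will do.

So assume that $\sigma$ is not degenerate and that $\be\sigma$ is a factor of a word of $L$. Being such a factor is preserved by $\sim$. Hence, by \eqref{eq:good}, $(\be\bh\sep\be)\sigma$ is a factor of a word of $L$ for every $\bh\in H$. By Lemma~\ref{lem:admissible}, $\sigma$ fixes $a$ and $b$ and restricts to an admissible substitution $\varphi$ of $\Lambda$.

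Put $\bu=(\be\by_0q)\sigma$ and $\bv=(\sep\be)\sigma$. For $\bg\in G$ we have $\by_0q\,ab\bg a\in H$, so $\bu\,ab(\bg\varphi)a\,\bv$ is a factor of a word of $L$. By ($*$), its middle part $ab(\bg\varphi)a$ is the tail of a piece of that word. The word $\be$ contains $ab$ or $ba$, being a nonempty member of $U$, and therefore so do $\bu$ and $\bv$. In particular $\bv$ is nonempty, so it begins with $\sep$. Also, by ($*$), $\bu$ contains the start of an earlier tail, so it contains $\sep$. We may therefore write $\bu=\bu'\sep\by q$ and $\bv=\sep\bv'$, where $\by$ is a list. These factorisations do not depend on $\bg$, and for every $\bk\in K$ we have
\begin{equation}\label{eq:image}
(\be\,\by_0q\,ab\bk a\,\sep\be)\sigma=\bu'\sep\,\bigl[\by q\,ab(\bk\varphi)a\bigr]\,\sep\bv'.
\end{equation}

When $\bk\in G$, the bracketed word is a piece of a word of $L$, so it lies in $H(Z_i)$. We show that it also lies in $H(Z_i)$ when $\bk=\bk_i$. If $\by$ is unmarked, this holds because $\bk_i\varphi\in K$. If $\by$ is marked, then the statement for $\bk\in G$ says that $G\varphi\subseteq Z_i$, and Lemma~\ref{lem:halt} gives $\bk_i\varphi\in Z_i$, as required.

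Finally, $\sep\bh'\sep\sim\sep\bh''\sep$ for any $\bh',\bh''\in H(Z_i)$, by the definition of $L$. So the words \eqref{eq:image} for $\bk=\bk_i$ and for $\bk=\bp$ are $\sim$-equivalent. This is \eqref{eq:claim} with $\bh=\by_0q\,ab\bp a$.
\end{proof}

Parts (1) and (2), with Minsky's theorem, show that join irreducibility of finite aperiodic monoids is $\Pi^0_1$-hard. We saw in Section~\ref{sec:prelim} that join irreducibility of finite semigroups is in $\Pi^0_1$. Theorem~\ref{thm:main} is now proved.

\subsection{Consequences}

\begin{corollary}\label{cor:main}
Each of the following properties of a finite aperiodic monoid $S$ is undecidable\textup:
\begin{itemize}
\item[(a)] $\Excl(S)$ is a pseudovariety\textup;
\item[(b)] $S$ generates a $\ji$ element of the lattice of monoid pseudovarieties\textup;
\item[(c)] $(S)$ is $\ji$ in the lattice of pseudovarieties of aperiodic semigroups\textup;
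\item[(d)] $(S)$ is a join of $\ji$ elements of $\PV$.
\end{itemize}
Properties \textup{(a)--(c)} are $\Pi^0_1$-complete. Moreover, for nontrivial $S$ that are not $\ji$, no computable function of $|S|$ bounds the least value of $|T_1|+|T_2|$ over the pairs violating \eqref{eq:ji}.
\end{corollary}
\begin{proof}
The class $\Excl(S)$ is always closed under division, and \eqref{eq:ji} says that it is closed under direct products. So (a) is equivalent to $S$ being $\ji$, as is (b) by Fact~\ref{fact:monoids}. For nontrivial $S$, property (c) is \eqref{eq:ji} restricted to aperiodic $T_1,T_2$. It is therefore in $\Pi^0_1$, and it is $\Pi^0_1$-hard because the monoids in Theorem~\ref{thm:main}(2) are aperiodic.

For (d), observe that $(S)$ is $\ji$ if and only if it is both $\sji$ and a join of $\ji$ elements. Whether $(S)$ is $\sji$ is decidable \cite[Section~1]{LRS}, so an algorithm for (d) would decide join irreducibility. A computable bound on $|T_1|+|T_2|$ would do the same, by exhaustive search.
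\end{proof}

The construction leaves the following questions untouched.

\begin{problem}\label{prob}
\begin{enumerate}
\item Is join irreducibility decidable for finite groups, or for finite $\mathcal J$-trivial semigroups?
\item Is it decidable whether a finite semigroup is $\times$-prime, that is, divides $T_1$ or $T_2$ whenever it divides $T_1\times T_2$?
\end{enumerate}
\end{problem}

The premises in Proposition~\ref{prop:live}(4) come from a regular $\mathcal J$-class in which some products fall to zero. No such class occurs in the semigroups of Problem~\ref{prob}(1), so a negative answer there would need a different mechanism. As for Problem~\ref{prob}(2), our arguments see $T$ only through its equations, and so cannot distinguish $T$ from its direct powers.

\begin{thebibliography}{99}

\bibitem{ABR}
D.~Albert, R.~Baldinger and J.~Rhodes, \emph{Undecidability of the identity problem for finite semigroups}, J. Symbolic Logic \textbf{57} (1992), 179--192.

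\bibitem{Almeida}
J.~Almeida, \emph{Pseudovarieties of semigroups}, arXiv:2503.22546.

\bibitem{EJRS}
A.~Egri-Nagy, M.~Jackson, J.~Rhodes and B.~Steinberg, \emph{On the atoms of algebraic lattices arising in $q$-theory}, Internat. J. Algebra Comput. \textbf{27} (2017).

\bibitem{JSSY}
T.~Jiang, A.~Salomaa, K.~Salomaa and S.~Yu, \emph{Decision problems for patterns}, J. Comput. System Sci. \textbf{50} (1995), 53--63.

\bibitem{Lee}
E.~W.~H. Lee, \emph{Join irreducible $2$-testable semigroups}, Discuss. Math. Gen. Algebra Appl. \textbf{41} (2021).

\bibitem{LR}
E.~W.~H. Lee and J.~Rhodes, \emph{Join irreducible pseudovarieties of dimension six}, J. Comb. Algebra \textbf{10} (2026), 335--363.

\bibitem{LRS}
E.~W.~H. Lee, J.~Rhodes and B.~Steinberg, \emph{Join irreducible semigroups}, Internat. J. Algebra Comput. \textbf{29} (2019), 1249--1310; arXiv:1702.03753.

\bibitem{LRS2}
E.~W.~H. Lee, J.~Rhodes and B.~Steinberg, \emph{On join irreducible $\mathcal J$-trivial semigroups}, Rend. Semin. Mat. Univ. Padova \textbf{147} (2022), 43--78.

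\bibitem{Minsky}
M.~L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, Englewood Cliffs, NJ, 1967.

\bibitem{Murskii}
V.~L. Murski\u\i, \emph{Examples of varieties of semigroups}, Mat. Zametki \textbf{3} (1968), 663--670.

\bibitem{NW}
D.~Nowotka and M.~Wiedenh\"oft, \emph{The equivalence problem of E-pattern languages with regular constraints is undecidable}, arXiv:2411.07275.

\bibitem{qtheor}
J.~Rhodes and B.~Steinberg, \emph{The $\mathfrak q$-theory of Finite Semigroups}, Springer Monographs in Mathematics, Springer, New York, 2009.

\bibitem{Sch}
M.~P. Sch\"utzenberger, \emph{On finite monoids having only trivial subgroups}, Information and Control \textbf{8} (1965), 190--194.

\end{thebibliography}

\end{document}
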